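\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.3in]{geometry}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}

\newcommand{\sltwo}{\mathfrak{sl}_2}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\one}{\mathbf 1}

\title[Irreducible $N_k(\mathfrak{sl}_2)$--modules: a short proof]
{A short proof of the classification of irreducible highest weight modules for the parafermion vertex algebras $N_k(\mathfrak{sl}_2)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Adamovi\'c and Wang classified the irreducible highest weight modules of the universal parafermion vertex algebra $N^k(\sltwo)$, $k\neq0$, and of its simple quotient $N_k(\sltwo)$. We give a short proof which treats all nonzero levels at once and needs no null fields or computer calculations. It identifies Zhu's algebra $A(N^k(\sltwo))$ with the algebra of polynomials $F$ in two variables such that $F(\lambda,\lambda)=F(\lambda-k,0)$ for all $\lambda$. This description also decides which of the modules are isomorphic.

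We deduce the classification for $N_k(\sltwo)$ at the non-integral admissible levels and at the critical level. The same method gives a presentation of Zhu's algebra by three relations, and strong generation in weights $2,3,4,5$.
\end{abstract}

\maketitle

\section{Introduction}

Fix a complex number $k\neq0$. In the universal affine vertex algebra $V^k(\sltwo)$, the Cartan current generates a Heisenberg vertex algebra $\mathcal H^k$. Its commutant
\[
N^k(\sltwo)=\operatorname{Com}(\mathcal H^k,V^k(\sltwo))
\]
is the universal parafermion vertex algebra. Its simple quotient $N_k(\sltwo)$ is its image in the simple affine vertex algebra $L_k(\sltwo)$. The two can differ only at the critical level $k=-2$ and at the admissible levels $k=-2+u/v$, where $u\geq2$ and $v\geq1$ are coprime integers \cite{GK}.

A free-field realization provides irreducible highest weight $N^k(\sltwo)$--modules $L_k[x,y]$, $(x,y)\in\C^2$. We recall their definition in Section~\ref{sec:free}. The main theorem of Adamovi\'c and Wang says that there are no others.

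\begin{theorem}[{cf.\ \cite[Theorem~2]{AW}}]\label{thm:main}
Let $k\neq0$. Each irreducible highest weight $N^k(\sltwo)$--module has a one-dimensional top space and is isomorphic to some $L_k[x,y]$.
\end{theorem}

The purpose of this paper is to give a short proof, which occupies Sections~\ref{sec:span}--\ref{sec:free}.

\subsection*{Zhu's algebra $A(N^k(\sltwo))$}

The centralizer of $h$ in $U(\sltwo)$ is the polynomial ring $B=\C[h,p]$, where $p=ef$. The inclusion $N^k(\sltwo)\subset V^k(\sltwo)$ induces a homomorphism $\iota:A(N^k(\sltwo))\to B$. We derive Theorem~\ref{thm:main} from the following result.

\begin{theorem}\label{thm:zhu}
For every $k\neq0$, the map $\iota$ is an isomorphism from $A(N^k(\sltwo))$ onto
\[
G_k=\{F\in\C[h,p]\mid F(\lambda,\lambda)=F(\lambda-k,0)\text{ for all }\lambda\in\C\}.
\]
\end{theorem}

The proof has two steps. One generating function defines vectors $\psi_n\in N^k(\sltwo)$ of weight $n$, and a Poincar\'e--Birkhoff--Witt argument shows that $1$ and the products $[\psi_2]^j[\psi_n]$ span Zhu's algebra. The same generating function shows that the images of these products in $B$ have distinct leading monomials.

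\subsection*{Classification of irreducible $N_k(\sltwo)$--modules}

For coprime integers $u,v\geq2$ and $k=-2+u/v$, put
\begin{align*}
\mathcal H_{u,v}&=\Bigl\{\frac{(vr-us)^2-(u-v)^2}{4uv}\ \Bigm|\ 1\le r\le u-1,\ 1\le s\le v-1\Bigr\},\\
\mathcal O^{\mathrm{red}}_{u,v}&=\Bigl\{L_k\Bigl[\frac{k-r+1+2i}{2},\frac{v(r^2-1)}{4u}-\frac k4\Bigr]\ \Bigm|\ 3\le r\le u-1,\ 1\le i\le r-2\Bigr\}.
\end{align*}

\begin{theorem}[{cf.\ \cite[Theorem~3 and Section~8]{AW}}]\label{thm:simple}
Up to isomorphism, the irreducible highest weight $N_k(\sltwo)$--modules are exactly the following.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $k=-2+u/v$ with $u,v\geq2$ coprime, they are the modules $L_k[x,y]$ with $x\in\C$ and $y\in\mathcal H_{u,v}$, together with the members of $\mathcal O^{\mathrm{red}}_{u,v}$. The latter are pairwise non-isomorphic, and none of them is isomorphic to one of the former.
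\item If $k=-2$, they are the modules $L_{-2}[x,0]$ with $x\in\C$.
\end{enumerate}
\end{theorem}

As in \cite{AW}, the proof takes the representation theory of $L_k(\sltwo)$ as known. In Section~\ref{sec:cubic} we also recover the rank three structure of Zhu's algebra and the strong generation theorem of \cite{AW}. Our generators are not the primary fields used there, and we do not rederive the formulas attached to those fields.

\subsection*{Relation with earlier work}

The proof in \cite{AW} starts from strong generation. It obtains the commutativity of Zhu's algebra from the universal $\mathcal W_\infty$--algebra and from operator product expansions. It then compares the null fields of weights $8,9,10$ from \cite{DLY} with highest weights calculated by computer. The levels $-2$, $-17/16$ and $-107/64$ need separate arguments. None of these steps is needed here. We do keep the last step of \cite{AW}, in which a cubic equation and the lying-over theorem extend characters to a polynomial ring. The determinant in Section~\ref{sec:cubic} is also taken from there.

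The other close predecessor is the work of Arakawa, Lam and Yamada \cite{ALY} on positive integer levels. They classified the irreducible $N_k(\sltwo)$--modules and embedded $A(N_k(\sltwo))$ in $A(L_k(\sltwo))$. For integers $k\geq5$ they also embedded the $C_2$--algebra of $N^k(\sltwo)$ in $\C[h,p]$, using null fields and computer algebra. The polynomials $\phi_n$ of our Section~\ref{sec:cubic} appear in \cite[Section~5]{ALY}.

Our tools are classical. The generating function is a $Z$--operator \cite{LP}, or parafermion current \cite{ZF}, applied to $f(-1)\one$. Generators of the coset were extracted from such currents in \cite{BK}. The use of invariant theory for orbifolds and cosets goes back to \cite{dBFH,BEHHH} and was developed by Linshaw; see for example \cite{Lin}. The passage to the charge zero subalgebra and its quadratic vectors follows \cite{DLWY}. To our knowledge, the description of Zhu's algebra in Theorem~\ref{thm:zhu} and the isomorphism criterion in Proposition~\ref{prop:char} are new.

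\section{Setup}\label{sec:setup}

We write $V=V^k(\sltwo)$, $N=N^k(\sltwo)$ and $\mathcal H=\mathcal H^k$. The modes of $g,g'\in\sltwo$ satisfy
\[
[g(m),g'(n)]=[g,g'](m+n)+mk(g|g')\delta_{m+n,0},\qquad (e|f)=1,\quad(h|h)=2.
\]
The algebras $V$ and $N$ are graded by \emph{weight}, with $g(-n)$ of weight $n$. The eigenvalue of $h(0)$ is called \emph{charge}, and $V^0\subset V$ is the subalgebra of charge zero. An \emph{irreducible highest weight module} is an irreducible $\Z_{\geq0}$--graded module. We assume nothing about the dimension of its top space.

We use the following standard facts. In them, $\mathcal U$ and $\mathcal U'$ are $\Z_{\geq0}$--graded vertex algebras.

\begin{enumerate}[label=(F\arabic*),leftmargin=3em]
\item Since $k\neq0$, a $\Z_{\geq0}$--graded $\mathcal H$--module is the tensor product of the space $\C[h(-1),h(-2),\dots]$ with the joint kernel of the $h(n)$, $n>0$ \cite[Theorem~1.7.3]{FLM}. Thus $V^0=\mathcal H\otimes N$, and $I\cap V^0=\mathcal H\otimes(I\cap N)$ for every graded ideal $I\subset V$.

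\item Let $C_2(\mathcal U)$ be the span of all $a_{(-2)}b$. The quotient $R(\mathcal U)=\mathcal U/C_2(\mathcal U)$ is a commutative algebra with product $\bar a\bar b=\overline{a_{(-1)}b}$ \cite{Zhu}. One has $R(\mathcal U\otimes\mathcal U')=R(\mathcal U)\otimes R(\mathcal U')$, $R(\mathcal H)=\C[\bar h]$ and $R(V)=\C[e,h,f]$.

\item Zhu's algebra $A(\mathcal U)$ is the quotient of $\mathcal U$ by the span of all $a\circ b$, with product $[a][b]=[a*b]$. For homogeneous $a,b$, the vectors $a\circ b$ and $a*b$ equal $a_{(-2)}b$ and $a_{(-1)}b$, respectively, plus terms of lower weight. Taking top spaces gives a bijection between the isomorphism classes of irreducible highest weight $\mathcal U$--modules and of simple $A(\mathcal U)$--modules \cite{Zhu}. No conformal vector is needed for this \cite[Theorem~2.30]{DSK}. For a graded ideal $I$, one has $A(\mathcal U/I)=A(\mathcal U)/[I]$.

\item By \cite{FZ}, $A(V)=U(\sltwo)$, with
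\[
[g(-n)a]=(-1)^{n-1}[a]\,g\qquad(g\in\sltwo,\ a\in V,\ n\geq1).
\]
On a vector annihilated by all $g(n)$, $n>0$, the zero mode of $a$ acts as $[a]$.
\end{enumerate}

By (F4), vectors of charge zero have their classes in $B=\C[h,p]$, so $\iota$ takes values in $B$. We regard elements of $B$ as functions on the plane $\C^2$ with coordinates $(h,p)$. The Casimir element is
\[
Q=ef+fe+\tfrac12h^2=2p-h+\tfrac12h^2.
\]

\section{A spanning set for $A(N^k(\sltwo))$}\label{sec:span}

For $n\geq2$, put $\theta_n=e(1-n)f(-1)\one$. With $e(z)=\sum_ne(n)z^{-n-1}$, we have
\begin{equation}\label{eq:ef}
z^2e(z)f(-1)\one=k\one+z\,h(-1)\one+\sum_{n\geq2}\theta_nz^n.
\end{equation}
Define vectors $\psi_n\in V^0$ of weight $n$ by
\begin{equation}\label{eq:psi}
\sum_{n\geq0}\psi_nz^n=\exp\Bigl(-\sum_{m>0}\frac{h(-m)}{km}z^m\Bigr)\,z^2e(z)f(-1)\one.
\end{equation}
Let $m>0$. Commuting $h(m)$ past the exponential multiplies the exponential by $-2z^m$, whereas $[h(m),e(z)]=2z^me(z)$ and $h(m)f(-1)\one=0$. So $h(m)$ annihilates \eqref{eq:psi}, and $\psi_n\in N$ for all $n$.

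\begin{lemma}\label{lem:span}
Let $j$ and $n$ range over the integers $j\geq0$ and $n\geq2$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item $R(N)$ is spanned by $1$ and the products $\bar\psi_2^{\,j}\bar\psi_n$.
\item $A(N)$ is spanned by $1$ and the products $[\psi_2]^j[\psi_n]$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $F_dV$ be the span of the vectors obtained by applying at most $d$ modes $g(-m)$ to $\one$. By the Poincar\'e--Birkhoff--Witt theorem, $\operatorname{gr}V$ is the polynomial ring in $\partial^ie,\partial^ih,\partial^if$ for $i\geq0$, where $\partial^ig$ is the symbol of $i!\,g(-i-1)\one$. The operations $a_{(-1)}b$ and $a_{(-2)}b$ induce $\alpha\beta$ and $(\partial\alpha)\beta$ on symbols. The filtration is compatible with charge. Hence $P=\operatorname{gr}V^0$ is the subring generated by the elements $\partial^ih$ and $\partial^ie\,\partial^lf$.

Let $J$ be the ideal of $P$ generated by $h$ and $\partial P$, and put $s_i=(\partial^ie)f$. All $\partial^ih$ lie in $J$. By the Leibniz rule,
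\[
\partial^ie\,\partial^lf\equiv-\partial^{i+1}e\,\partial^{l-1}f\equiv\dots\equiv(-1)^ls_{i+l}\pmod J.
\]
Regrouping the four factors of a product, we obtain
\[
s_is_l\equiv(-1)^l(\partial^ie\cdot f)(e\cdot\partial^lf)=(-1)^l(ef)(\partial^ie\cdot\partial^lf)\equiv s_0s_{i+l}\pmod J.
\]
Thus $P$ is spanned by the elements $1$, $s_0^js_i$, $h\beta$ and $(\partial\alpha)\beta$, where $\alpha,\beta\in P$ are homogeneous. Up to scalars, these are the symbols of
\[
\one,\qquad \bigl((\theta_2)_{(-1)}\bigr)^j\theta_{i+2},\qquad h(-1)b,\qquad a_{(-2)}b\qquad(a,b\in V^0).
\]
By induction on the filtration degree, these vectors span $V^0$. So $R(V^0)/(\bar h)$ is spanned by $1$ and the products $\bar\theta_2^{\,j}\bar\theta_n$.

By (F1) and (F2), $R(V^0)=R(N)[\bar h]$. Hence the inclusion $N\subset V^0$ induces an isomorphism $R(N)\cong R(V^0)/(\bar h)$. Every $h(-m)V^0$ with $m>0$ maps to zero in this quotient. By \eqref{eq:ef} and \eqref{eq:psi}, the isomorphism therefore sends $\bar\psi_n$ to $\bar\theta_n$. This proves (i).

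By (i), a homogeneous vector of $N$ is a linear combination of vectors of the same weight and of the forms $\one$, $((\psi_2)_{(-1)})^j\psi_n$ and $a_{(-2)}b$, with $a,b\in N$. By (F3), their classes in $A(N)$ are $1$, $[\psi_2]^j[\psi_n]$ and $0$, up to classes of vectors of lower weight. Induction on the weight gives (ii).
\end{proof}

\section{Zhu's algebra $A(N^k(\sltwo))$ and its irreducible representations}\label{sec:zhu}

Put $\Psi_n=\iota([\psi_n])\in B$. By (F4), $[\theta_n]=(-1)^nfe=(-1)^n(p-h)$, so the class of \eqref{eq:ef} is $k+hz+(p-h)z^2/(1+z)$. Again by (F4), the exponential in \eqref{eq:psi} multiplies this class by
\[
\exp\Bigl(-\frac hk\sum_{m>0}\frac{(-1)^{m-1}}{m}z^m\Bigr)=(1+z)^{-h/k}.
\]
Therefore
\begin{equation}\label{eq:Psi}
\sum_{n\geq0}\Psi_nz^n=(1+z)^{-1-h/k}\bigl(k+(k+h)z+pz^2\bigr).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:zhu}]
At both $(h,p)=(\lambda,\lambda)$ and $(h,p)=(\lambda-k,0)$, the right side of \eqref{eq:Psi} equals $(1+z)^{-\lambda/k}(k+\lambda z)$. So every $\Psi_n$ belongs to the subalgebra $G_k$, and Lemma~\ref{lem:span} gives $\operatorname{im}\iota\subset G_k$.

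For $n\geq2$, formula \eqref{eq:Psi} shows that
\[
\Psi_n\in\binom{-1-h/k}{n-2}\,p+\C[h].
\]
Order the monomials of $B$ first by their degree in $p$ and then by their degree in $h$. The leading monomial of $\Psi_2^j\Psi_n$ is $p^{j+1}h^{n-2}$, and each monomial divisible by $p$ arises exactly once in this way. Hence the products $\Psi_2^j\Psi_n$ form a basis of a complement to $\C[h]$ in $B$.

In particular, $\iota$ maps the spanning set of Lemma~\ref{lem:span}(ii) to a linearly independent set, so $\iota$ is injective. Moreover $B=\operatorname{im}\iota+\C[h]$, whence $G_k=\operatorname{im}\iota+(G_k\cap\C[h])$. An element of $G_k\cap\C[h]$ is a polynomial with period $k\neq0$, and is therefore constant. Thus $G_k=\operatorname{im}\iota$.
\end{proof}

The coefficients of $z^2$ and $z^3$ in \eqref{eq:Psi} are
\[
\Psi_2=p-\frac{h(h+k)}{2k},\qquad \Psi_3=-\frac{h+k}{k}\Bigl(p-\frac{h(h+2k)}{3k}\Bigr).
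\]
The elements $t_2=2k\Psi_2$ and $t_3=-6k^2(\Psi_2+\Psi_3)$ of $G_k$ therefore satisfy
\begin{equation}\label{eq:t}
t_2=2kp-h^2-kh,\qquad t_3=h^3+(3t_2-k^2)h.
\end{equation}
Their restrictions to the line $p=h$ are
\begin{equation}\label{eq:line}
t_2(\lambda,\lambda)=\lambda(k-\lambda),\qquad t_3(\lambda,\lambda)=\lambda(k-\lambda)(2\lambda-k).
\end{equation}

For $\xi\in\C^2$, let $\chi_\xi$ be the character $[a]\mapsto\iota([a])(\xi)$ of $A(N)$. Let $\sim$ be the equivalence relation on $\C^2$ generated by $(\lambda,\lambda)\sim(\lambda-k,0)$, $\lambda\in\C$.

\begin{proposition}\label{prop:char}
Every simple $A(N)$--module is one-dimensional, with character $\chi_\xi$ for some $\xi\in\C^2$. We have $\chi_\xi=\chi_{\xi'}$ if and only if $\xi\sim\xi'$.
\end{proposition}

\begin{proof}
By Theorem~\ref{thm:zhu}, a simple module has the form $G_k/\mathfrak m$ for a maximal ideal $\mathfrak m$. By \eqref{eq:t}, $B=G_k[h]$ and $h$ satisfies a monic cubic equation over $G_k$. So $B$ is integral over $G_k$, and $\mathfrak m$ is the contraction of a maximal ideal of $B$ \cite[Corollary~5.8 and Theorem~5.10]{AtM}. That ideal is the ideal of a point $\xi$. This proves the first assertion.

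Equivalent points give the same character by the definition of $G_k$. Conversely, suppose that $\chi_\xi=\chi_{\xi'}$. The polynomial $q=p(p-h)$ vanishes on both lines $p=h$ and $p=0$, so $qB\subset G_k$. If $q(\xi)\neq0$, the values of $q$, $hq$ and $pq$ show that $\xi=\xi'$. Otherwise both points lie on the union of the lines, and we may replace them by equivalent points $(\lambda,\lambda)$ and $(\lambda',\lambda')$. By \eqref{eq:line}, either $\lambda=\lambda'$ or $\{\lambda,\lambda'\}=\{0,k\}$. Since $(k,k)\sim(0,0)$, we get $\xi\sim\xi'$ in both cases.
\end{proof}

Let $L(\xi)$ be the irreducible highest weight $N$--module with top character $\chi_\xi$. By (F3), the modules $L(\xi)$, $\xi\in\C^2/{\sim}$, form a complete list of the irreducible highest weight $N$--modules, without repetitions.

\begin{remark}
The lines $p=h$ and $p=0$ consist of the eigenvalues of $(h,p)$ on highest and on lowest weight vectors for $\sltwo$. Their gluing reflects the well-known fact that spectral flow leaves the action of $N$ unchanged. We do not use this fact.
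\end{remark}

\section{The modules $L_k[x,y]$ and the proof of Theorem~\ref{thm:main}}\label{sec:free}

It remains to match the modules $L(\xi)$ with the free-field modules of \cite{AW}. We define a vertex algebra $\mathcal Z$, a vector $\tau\in\mathcal Z$ of weight two, and $\mathcal Z$--modules $\mathcal Z_y$ as follows.
\begin{itemize}[leftmargin=2em]
\item If $k\neq-2$, then $\mathcal Z$ is the universal Virasoro vertex algebra of central charge $1-6(k+1)^2/(k+2)$, and $\tau$ is $k+2$ times its conformal vector. The module $\mathcal Z_y$ is irreducible of highest weight $y$. We put $\tau_y=(k+2)y$.
\item If $k=-2$, then $\mathcal Z$ is the commutative vertex algebra freely generated by a vector $S$ of weight two, and $\tau=S/2$. The module $\mathcal Z_y$ is one-dimensional, with $S(z)$ acting as $yz^{-2}$. We put $\tau_y=y/2$.
\end{itemize}
In both cases the top vector $\mathbf v_y$ of $\mathcal Z_y$ satisfies $z^2\tau(z)\mathbf v_y=\tau_y\mathbf v_y+O(z)$.

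Let $\mu,\nu$ be orthogonal free bosons with $\langle\mu,\mu\rangle=-\langle\nu,\nu\rangle=k/2$. Put $\mathbf c=\frac2k(\mu-\nu)$, and let $\Pi(0)=M_{\mu,\nu}(1)\otimes\C[\Z\mathbf c]$ be the half-lattice vertex algebra. By \cite[Section~3]{A}, there is an embedding $V\to\mathcal Z\otimes\Pi(0)$ given by
\[
e\mapsto e^{\mathbf c},\qquad h\mapsto2\mu(-1)\one,\qquad f\mapsto\bigl(\tau-\nu(-1)^2-(k+1)\nu(-2)\bigr)e^{-\mathbf c}.
\]
The image of $N$ is annihilated by all $\mu(n)$, $n\geq0$. So it lies in $\mathcal Z\otimes M_\nu(1)$, where $M_\nu(1)$ is the Heisenberg vertex algebra generated by $\nu$. Let $\mathcal F_x$ be the Fock module of $M_\nu(1)$ with $\nu(0)=x$. By definition, $L_k[x,y]$ is the irreducible quotient of the $N$--submodule of $\mathcal Z_y\otimes\mathcal F_x$ generated by the top vector.

\begin{lemma}\label{lem:match}
We have $L_k[x,y]\cong L(\xi_{x,y})$, where
\[
\xi_{x,y}=\bigl(2x-k,\ \tau_y-x^2+(k+1)x\bigr).
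\]
\end{lemma}

\begin{proof}
We compute in the $V$--module $\mathcal Z_y\otimes\Pi(0)e^{-\mu+x\mathbf c}$ of \cite{A}. Put $\mathbf u_n=\mathbf v_y\otimes e^{-\mu+(x+n)\mathbf c}$. Since $\nu(0)\mathbf u_0=x\mathbf u_0$, the vector $\mathbf u_0$ generates a copy of $\mathcal Z_y\otimes\mathcal F_x$ under $\mathcal Z\otimes M_\nu(1)$.

From $\langle\mathbf c,\mu\rangle=1$ and $\langle\mathbf c,\mathbf c\rangle=0$ we get
$Y(e^{\pm\mathbf c},z)\mathbf u_n=z^{\mp1}(\mathbf u_{n\pm1}+O(z))$.
In a normally ordered product applied to $\mathbf u_0$, the fields $\tau(z)$, $\nu(z)$ and $\partial\nu(z)$ contribute the factors $\tau_yz^{-2}$, $xz^{-1}$ and $-xz^{-2}$ to the lowest order term. Hence
\begin{gather*}
z\,h(z)\mathbf u_0=(2x-k)\mathbf u_0+O(z),\qquad z\,e(z)\mathbf u_n=\mathbf u_{n+1}+O(z),\\
z\,f(z)\mathbf u_0=\bigl(\tau_y-x^2+(k+1)x\bigr)\mathbf u_{-1}+O(z).
\end{gather*}
So all $g(n)$ with $n>0$ annihilate $\mathbf u_0$, and the eigenvalues of $h(0)$ and $e(0)f(0)$ on $\mathbf u_0$ are the coordinates of $\xi_{x,y}$. By (F4), $A(N)$ acts on $\mathbf u_0$ by $\chi_{\xi_{x,y}}$.
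\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Proposition~\ref{prop:char} and (F3), every irreducible highest weight $N$--module is isomorphic to some $L(\xi)$. The map $(x,y)\mapsto\xi_{x,y}$ is a bijection of $\C^2$, because $\tau_y$ is a nonzero multiple of $y$. Lemma~\ref{lem:match} now gives the theorem.
\end{proof}

For later use, we record the value of the Casimir element:
\begin{equation}\label{eq:casimir}
Q(\xi_{x,y})=2\tau_y+\tfrac12k(k+2)=
\begin{cases}2(k+2)(y+k/4),&k\neq-2,\\ y,&k=-2.\end{cases}
\end{equation}

\section{Realization inside $V^k(\sltwo)$--modules}\label{sec:real}

For $\xi\in\C^2$, the induced module $U(\sltwo)\otimes_B\C_\xi$ is generated by a one-dimensional $h$--eigenspace. It therefore has a unique irreducible quotient $E_\xi$. Let $w_\xi\in E_\xi$ be the image of the generator, and let $M_\xi$ be the irreducible $\Z_{\geq0}$--graded $V$--module with top space $E_\xi$.

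\begin{proposition}\label{prop:real}
Let $\xi\in\C^2$, and let $\alpha$ be its first coordinate.
\begin{enumerate}[label=\textup{(\roman*)}]
\item The $N$--module
\[
\Omega_\alpha(M_\xi)=\{w\in M_\xi\mid h(0)w=\alpha w,\ h(n)w=0\text{ for }n>0\}
\]
is isomorphic to $L(\xi)$.
\item Let $I\subset V$ be a graded ideal. Then $L(\xi)$ is an $N/(I\cap N)$--module if and only if $M_\xi$ is a $V/I$--module.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) We use the standard argument. For nonzero homogeneous $w\in M_\xi$, the vectors $a_{(n)}w$, $a\in V$, span a submodule \cite[Proposition~4.5.6]{LL}, and hence span $M_\xi$. Comparing charges, we see that the charge $\alpha$ subspace of $M_\xi$ is irreducible under $V^0=\mathcal H\otimes N$. By (F1), it is the tensor product of a Fock module with $\Omega_\alpha(M_\xi)$. So $\Omega_\alpha(M_\xi)$ is irreducible. Its top space is $\C w_\xi$, on which $A(N)$ acts by $\chi_\xi$.

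(ii) By (F3), the first condition says that $\iota([I\cap N])w_\xi=0$, and the second says that $[I]E_\xi=0$. By (F1) and (F4),
\[
[I]\cap B=[I\cap V^0]=\C[h]\cdot\iota([I\cap N]).
\]
The first condition is thus equivalent to $([I]\cap B)w_\xi=0$, and it follows from the second.

Suppose that the second condition fails. Since $[I]$ is a two-sided ideal, $[I]w_\xi=[I]E_\xi$ is a nonzero submodule of $E_\xi$. Hence some element of $[I]$ fixes $w_\xi$. Its component of charge zero belongs to $[I]\cap B$ and also fixes $w_\xi$. So the first condition fails.
\end{proof}

\section{Irreducible highest weight $N_k(\sltwo)$--modules}\label{sec:simple}

We apply Proposition~\ref{prop:real}(ii) to the maximal graded ideal $I$ of $V$. It shows that $L(\xi)$ is an $N_k(\sltwo)$--module exactly when $M_\xi$ is an $L_k(\sltwo)$--module.

Let $\kappa=k+2=u/v$, with $u,v\geq2$ coprime. By the theorem of Adamovi\'c and Milas \cite{AM} (see also \cite{RW} and \cite[Section~2.1]{ACR}), $M_\xi$ is an $L_k(\sltwo)$--module if and only if one of the following holds:
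\begin{enumerate}[label=(\alph*)]
\item $Q(\xi)=\frac12\bigl((r-s\kappa)^2-1\bigr)$ for some $1\le r\le u-1$ and $1\le s\le v-1$;
\item $\dim E_\xi\le u-1$.
\end{enumerate}
In the usual list, case (a) comprises the modules $D^\pm_{r,s}$ and the typical relaxed modules, and case (b) comprises the ordinary modules.

\begin{proof}[Proof of Theorem~\ref{thm:simple}]
(i) By \eqref{eq:casimir}, condition (a) holds for $\xi_{x,y}$ if and only if $y\in\mathcal H_{u,v}$. The points that satisfy (b) come from the weight vectors of the irreducible $\sltwo$--modules of dimension $r\le u-1$. They are
\[
\eta_{r,i}=\bigl(1-r+2i,\ i(r-i)\bigr),\qquad 1\le r\le u-1,\quad0\le i\le r-1,
\]
and $Q(\eta_{r,i})=\frac12(r^2-1)$. For the extreme values of $i$ we have
\[
\eta_{r,0}\sim(\kappa-r-1,\ \kappa-r-1),\qquad \eta_{r,r-1}\sim(r+1-\kappa,\ 0).
\]
At both points on the right, $Q$ takes the value $\frac12((r-\kappa)^2-1)$, so they satisfy (a) with $s=1$. Hence $i=0$ and $i=r-1$ give no further modules. By Lemma~\ref{lem:match} and \eqref{eq:casimir}, the points with $1\le i\le r-2$ give exactly the members of $\mathcal O^{\mathrm{red}}_{u,v}$.

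At these remaining points, $p=i(r-i)$ and $p-h=(i+1)(r-1-i)$ are nonzero. Each of them is therefore equivalent only to itself. They are pairwise distinct, and none satisfies (a), because $s\kappa\notin\Z$ for $1\le s\le v-1$. Proposition~\ref{prop:char} gives the last assertion of (i).

(ii) For $k=-2$, the ideal $I$ is generated by the Segal--Sugawara vector, by a theorem of Frenkel and Gaitsgory \cite{FG} (see \cite[Section~2]{Ar}). This vector is central and has class $Q$, so $[I]=Q\,U(\sltwo)$. Thus $M_\xi$ is an $L_{-2}(\sltwo)$--module if and only if $Q(\xi)=0$. By \eqref{eq:casimir}, this means $y=0$.
\end{proof}

\begin{remark}
If $k$ is a positive integer, then $M_\xi$ is an $L_k(\sltwo)$--module if and only if $\dim E_\xi\le k+1$ \cite{FZ}. There are $(k+1)(k+2)/2$ such points $\xi$. The relation $\sim$ joins $k-1$ pairs of them and the triple $(k,k),(0,0),(-k,0)$. This leaves the $k(k+1)/2$ irreducible modules found in \cite{ALY}.
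\end{remark}

\section{Cubic structure and strong generators}\label{sec:cubic}

The results of this section were not used above. We identify $A(N)$ with $G_k$ and put
\[
t_4=4k^2p(p-h),\qquad t_5=ht_4,\qquad\rho=4t_2-k^2,\qquad\delta=t_3^2+\rho t_2^2.
\]
Let $K=\C[t_2,t_3]$ be the subalgebra generated by $[\psi_2]$ and $[\psi_3]$.

\begin{theorem}[{cf.\ \cite[Sections~6 and~8]{AW}}]\label{thm:cubic}
For every $k\neq0$, the algebra $K$ is a polynomial ring in $t_2,t_3$, and $A(N^k(\sltwo))$ is a free $K$--module with basis $1,t_4,t_5$. The ideal of relations among $t_2,t_3,t_4,t_5$ is generated by
\begin{align*}
t_4^2&=t_2(t_2+\rho)t_4+t_3t_5-t_2\delta,\\
t_4t_5&=-t_3(t_2+\rho)t_4+\rho t_2t_5+t_3\delta,\\
t_5^2&=t_4(\delta-\rho t_4).
\end{align*}
\end{theorem}

\begin{proof}
By \eqref{eq:t}, $B=\C[t_2][h]$ and $t_3$ is a monic cubic in $h$ over $\C[t_2]$. So $K$ is a polynomial ring, and $1,h,h^2$ is a $K$--basis of $B$. We have $t_4=(h^2+t_2)^2-k^2h^2$. Reducing by the cubic equation gives, in turn,
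\begin{equation}\label{eq:reduce}
t_4=t_2^2+t_3h-t_2h^2,\qquad t_5=-t_2t_3+\rho t_2h+t_3h^2,\qquad h^2t_4=\delta-\rho t_4.
\end{equation}
The coefficients of $h$ and $h^2$ in $t_4$ and $t_5$ have determinant $\delta\neq0$. Hence $1,t_4,t_5$ are linearly independent over $K$. By the last identity in \eqref{eq:reduce}, their $K$--span contains $t_4B$.

Let $F\in G_k$. The polynomial $F(\lambda,\lambda)$ takes the same value at $\lambda=0$ and at $\lambda=k$. The two polynomials in \eqref{eq:line} generate the algebra of all polynomials with this property, since their products occur in every degree other than one. After subtracting an element of $K$, we may therefore assume that $F$ vanishes on the line $p=h$. Then $F$ also vanishes on $p=0$, so $F\in t_4B$. Thus $1,t_4,t_5$ is a $K$--basis of $G_k$.

To obtain the three relations, multiply the identities \eqref{eq:reduce} by $t_4$, and substitute for $h^2t_4$ in the first two. The relations reduce every polynomial in $t_2,\dots,t_5$ to a $K$--linear combination of $1,t_4,t_5$. Hence they generate all relations.
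\end{proof}

\begin{theorem}[{cf.\ \cite{BEHHH,DLWY} and \cite[Theorem~1]{AW}}]\label{thm:strong}
For every $k\neq0$, the vectors $\psi_2,\psi_3,\psi_4,\psi_5$ strongly generate $N^k(\sltwo)$.
\end{theorem}

\begin{proof}
Homogeneous vectors whose classes generate $R(N)$ generate $N$ strongly \cite{Li}. By Lemma~\ref{lem:span}(i), it suffices to express each $\bar\psi_n$, $n\geq6$, through those of lower weight.

In $R(V)=\C[e,h,f]$, write $p=ef$. The image of \eqref{eq:psi} in $R(V)$ is the series $\exp(-hz/k)(k+hz+pz^2)$. For $n\geq2$, its coefficient of $z^n$ is a nonzero multiple of
\[
\phi_n=h^n-knp\,h^{n-2}.
\]
The leading monomial of $\phi_2^j\phi_n$ is $p^{j+1}h^{n-2}$, so Lemma~\ref{lem:span}(i) shows that the map $R(N)\to R(V)$ is injective. The identity $\phi_i\phi_j=\phi_{i+j}+k^2ij\,p^2h^{i+j-4}$ gives
\[
(n-5)\phi_n=3(n-3)\phi_2\phi_{n-2}-2(n-2)\phi_3\phi_{n-3}\qquad(n\geq6),
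\]
which is the required expression.
\end{proof}

\end{document}
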